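\documentclass{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title{Poisson statistics for K\"ahler--Einstein point processes\\ and $\beta$-ensembles on complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study $N$ random points on a polarized compact complex manifold of any dimension, whose joint density is the power $2\beta$ of the modulus of a Slater determinant of holomorphic sections. We prove that if $\beta\to0$, at any speed, then the density of states converges uniformly and the local process at every point is asymptotically Poisson in total variation. The Poisson limit fails if $\beta$ stays away from $0$. In particular, Berman's canonical point process on a manifold with ample canonical bundle is locally Poisson, with intensity given by the K\"ahler--Einstein volume form.
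\end{abstract}

\section{Introduction}

This article concerns the point processes which Berman \cite{Be17} attached to a polarized complex manifold in order to construct K\"ahler--Einstein metrics. Their joint density is a power of a Slater determinant. For polynomials in one variable this determinant is the Vandermonde product, and one obtains a Coulomb gas, with density proportional to
\begin{equation}\label{coulomb}
\prod_{i<j}|x_i-x_j|^{2\beta}\prod_i e^{-\beta NV(x_i)} .
\end{equation}
For gases with a two-body interaction, high temperature is known to produce Poisson statistics. In the mean field regime, where $\beta N$ stays bounded, this was proved on the real line by Benaych-Georges and P\'ech\'e \cite{BP} and by Nakano and Trinh \cite{NT}, and for general singular kernels on manifolds by Lambert \cite{La}. For the planar gas \eqref{coulomb}, Padilla-Garza, Peilen and Thoma \cite{PPT} reached $\beta=o(N^{-1/2}/\log N)$. Thoma \cite{Th} showed that the limit points are \emph{mixed} Poisson processes whenever $\beta\to0$.

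In complex dimension $n\ge2$ the determinant does not factorize. The energy is an $N$-body interaction, the potential felt by a particle is not a linear statistic of the others, and the mean field equation is a complex Monge--Amp\`ere equation. As far as we know, the microscopic behavior has then been identified only in the determinantal case $\beta=1$ \cite{Be18}. We determine it in the whole high temperature regime $\beta\to0$ and in every dimension (Theorem~\ref{thm:poisson}). This includes the canonical process of a manifold with ample canonical bundle (Corollary~\ref{cor:KE}).

\subsection{Model}

Let $X$ be a compact connected complex manifold of dimension $n\ge1$, with a smooth positive volume form $dV$ of mass one. Let $L$ be a holomorphic line bundle with a smooth Hermitian metric $|\cdot|$ whose curvature $\omega$ is a K\"ahler form. We put $\H_k=H^0(X,L^k)$ and $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and we normalize $\omega$ so that $dd^c\log|s|^2=[s=0]-k\omega$ for $s\in\H_k\setminus\{0\}$. With $\mathcal V=\int_X\omega^n$, we have
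\[
N:=\dim\H_k\sim \mathcal V k^n/n! .
\]
Choose a basis $s_1,\dots,s_N$ of $\H_k$ and write $\det(x_1,\dots,x_N)=\det(s_i(x_j))$. For $\beta=\beta_k>0$, the \emph{$\beta$-ensemble} is the probability measure
\begin{equation}\label{gibbs}
\P(dx)=Z^{-1}\,|\det(x_1,\dots,x_N)|^{2\beta}\,dV(x_1)\cdots dV(x_N)
\end{equation}
on $X^N$. It does not depend on the basis. Let $\Xi=\sum_i\delta_{x_i}$. The intensity of $\Xi$ is $\rho\,dV$, where
\[
\rho(y)=\frac NZ\int_{X^{N-1}}|\det(y,x_2,\dots,x_N)|^{2\beta}\,dV^{\otimes(N-1)}
\]
is the \emph{density of states}. We consider the regime
\begin{equation}\label{regime}
k\to\infty,\qquad \beta\to0,\qquad k\beta\to\gamma\in[0,\infty].
\end{equation}
The last condition always holds along a subsequence, and $k$ may run through any subsequence in what follows.

\paragraph{Notation.} The letters $C,c$ denote positive constants which do not depend on $k$ and may change from line to line. We write $A\asymp B$ if $cB\le A\le CB$. Distances and the balls $B(a,t)$ refer to $\omega$. We abbreviate plurisubharmonic to psh.

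\subsection{Law of large numbers}

For $\gamma<\infty$, the theorems of Aubin and Yau \cite{Au,Ya} provide a smooth function $\varphi_\gamma$ such that
\begin{equation}\label{MA}
\omega_\gamma:=\omega+dd^c\varphi_\gamma>0,\qquad \omega_\gamma^n=\mathcal V\,e^{\gamma\varphi_\gamma}\,dV .
\end{equation}
Set $\omega_\infty=\omega$. In all cases, the \emph{equilibrium measure} is $\mu_\gamma=\omega_\gamma^n/\mathcal V$. For $\gamma>0$, Berman \cite{Be17} proved a large deviation principle which implies that $\Xi/N\to\mu_\gamma$ weakly, in probability. The convergence of Fekete points ($\beta=\infty$) is due to \cite{BBW}, and rates in the Wasserstein distance at fixed $\beta$ are given in \cite{CMMO}. Our first result upgrades the weak convergence of the density of states to uniform convergence.

\begin{theorem}\label{thm:density}
In the regime \eqref{regime},
\[
\sup_X\Big|\frac{\rho\,dV}{N\mu_\gamma}-1\Big|\longrightarrow0 .
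\]
\end{theorem}

\subsection{Local fluctuations}

Our main result says that on any set which contains a bounded number of particles on average, the gas cannot be distinguished from a Poisson process. We write $\mathrm{Poi}(\nu)$ for the Poisson process with intensity measure $\nu$, and $\TV$ for the total variation distance between laws.

\begin{theorem}\label{thm:poisson}
In the regime \eqref{regime}, for every $\Lambda>0$,
\[
\sup_{A}\ \TV\big(\Xi|_A,\ \mathrm{Poi}(N\mu_\gamma|_A)\big)\longrightarrow0,
\]
where the supremum is over all Borel sets $A\subset X$ with $N\mu_\gamma(A)\le\Lambda$.
\end{theorem}

Fix $a\in X$ and holomorphic coordinates $z$ centered at $a$. The \emph{local point process} is
\[
\Xi^a=\sum_{i}\delta_{N^{1/2n}z(x_i)},
\]
where the sum is over the particles in the chart. By Theorem~\ref{thm:poisson}, $\Xi^a$ converges to a homogeneous Poisson process on $\C^n$, in total variation on bounded sets. Its intensity is the Lebesgue density of $\mu_\gamma$ at $z=0$. The processes at finitely many distinct points are asymptotically independent. No averaging over $a$ is needed, and the condition on the temperature is optimal.

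\begin{proposition}\label{prop:sharp}
If $\inf_k\beta_k>0$, then no subsequence of $\Xi^a$ converges in distribution to a homogeneous Poisson process of positive intensity.
\end{proposition}

\paragraph{The canonical point process.} Suppose that $L=K_X$ is ample and take $\beta=1/k$. Then $|\det|^{2/k}$ is intrinsically a measure on $X^N$, and its normalization is Berman's \emph{canonical point process} \cite{Be17,Be20}. It has the form \eqref{gibbs} if the metric on $K_X$ is the one induced by $dV$, and we may choose $dV$ so that this metric has positive curvature. Here $\gamma=1$, and $\omega_1=\omega_{KE}$ is the K\"ahler--Einstein metric. Berman showed that the explicit forms $\omega^{(k)}=\omega+dd^c\log\rho$ converge to $\omega_{KE}$ as currents. Since $\omega^{(k)}-\omega_{KE}=dd^c\log(\rho\,dV/N\mu_1)$, we obtain the following.

\begin{corollary}\label{cor:KE}
If $K_X$ is ample, then at every point of $X$ the canonical point process is asymptotically Poisson, with intensity $N\omega_{KE}^n/\int_X\omega_{KE}^n$. Moreover, $\omega^{(k)}=\omega_{KE}+dd^c\phi_k$ with $\sup_X|\phi_k|\to0$.
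\end{corollary}

\paragraph{The Coulomb gas on the sphere.} For the line bundle $\mathcal O(1)$ on the Riemann sphere, $N=k+1$ and \eqref{gibbs} is a Coulomb gas in an external field. When $\gamma=\infty$, its equilibrium measure charges the whole sphere. In this setting Theorem~\ref{thm:poisson} gives a true Poisson limit for all $\beta\to0$, to be compared with the planar results of \cite{PPT,Th}. We do not treat equilibrium measures with a boundary, nor the negative values of $\beta$ which arise on Fano manifolds.

\paragraph{Method.} As in \cite{BP,NT,La}, we use a Wegner-type bound and a law of large numbers to evaluate the cost of placing a particle at a given point. Here this cost is a power of a Lagrange interpolation section, as in \cite{CMMO}. We first show that these sections have a deterministic profile. We then identify the profile by counting dimensions, in the manner of Landau's density theorems \cite{Lan,Li,LO}. This replaces the comparison principle for the Monge--Amp\`ere operator \cite{BT}. A last argument shows that the density cannot drop at an individual point. We also use the log-concavity theorem of \cite{ALOV}, and submean inequalities for the energy, which play a central role in \cite{Be17,Th}.

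\section{Proof of Theorem~\ref{thm:density}}

Throughout this section we assume \eqref{regime}, and $k$ is large.

\subsection{Scaling and a priori estimates}\label{sec:scaling}

If $\gamma<\infty$, replace the metric $|\cdot|^2$ on $L$ by $|\cdot|^2e^{-\varphi_\gamma}$, and $dV$ by $e^{k\beta\varphi_\gamma}dV$. This changes neither $\P$ nor $\rho\,dV$, and it turns $\omega$ into $\omega_\gamma$. From now on the equilibrium measure is therefore
\[
\mu:=\omega^n/\mathcal V=\theta\,dV,
\]
where $\theta\to1$ uniformly if $\gamma<\infty$, while $\theta$ is a fixed smooth positive function if $\gamma=\infty$. We must show that $\rho/(N\theta)\to1$ uniformly.

We work at the screening length
\[
r=1\quad\text{if }\gamma<\infty,\qquad r=(k\beta)^{-1/2}\quad\text{if }\gamma=\infty,
\]
and we put $h=kr^2$ and $m=Nr^{2n}\asymp h^n$. Then $h\to\infty$ and $\beta h\le C$. In particular,
\begin{equation}\label{poly}
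m^{p}e^{-c/\beta}\to0\qquad\text{for all }p,c>0 .
\end{equation}

Let $a=a_k$ be any sequence of points of $X$. We define a limit space $Y$ and a weight $\psi\ge0$.
\begin{itemize}
\item If $\gamma<\infty$, then $Y=X$ and $\psi=0$. A \emph{domain} means $X$ itself.
\item If $\gamma=\infty$, then $Y=\C^n$. We identify bounded subsets of $Y$ with subsets of $X$ by dilating by $1/r$ a chart centered at $a$ in which $\omega(a)$ is standard. These charts come from a finite atlas by affine maps. A \emph{domain} means an open ball centered at $0$. We set
\[
\psi=\big(1+r^{-2}\tau(\dist(\cdot,a)^2)\big)^{1/2}-1,
\]
where $\tau$ is smooth and nondecreasing, $\tau(t)=t$ near $0$, and $\tau$ becomes constant before the square of the injectivity radius.
\end{itemize}
In both cases $\psi(a)=0$ and
\[
1+\psi\asymp1+\dist(\cdot,a)/r,\qquad |\nabla\psi|\le C/r,\qquad|\nabla^2\psi|\le C/r^2 .
\]
The function $\psi$ converges locally uniformly on $Y$, and we use the same letter for its limit. The measures $\lambda_k:=r^{-2n}\theta(a)\,dV$ and $r^{-2n}\mu$ are comparable on $X$. Their densities converge locally uniformly on $Y$ to that of a common measure $\lambda$, which is $\mu$ or a multiple of Lebesgue measure. For every $\eps>0$,
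\begin{equation}\label{tail}
\int_Xe^{-\eps\psi}d\lambda_k\le C_\eps,\qquad \lim_{D\uparrow Y}\limsup_{k}\int_{X\setminus D}e^{-\eps\psi}d\lambda_k=0 .
\end{equation}

Call a quasi-psh function $U$ on $X$ \emph{admissible} if $dd^cU\ge-k\beta\omega$. Since $k\beta r^2\le C$, admissible functions have the classical properties (P1)--(P3) recalled in Appendix~\ref{app:psh}. Integrals of log-psh functions are log-psh, so $\log\rho$ is admissible. It is also finite and continuous, because $\H_k$ has no base point.

Almost surely, there are \emph{Lagrange sections} $\ell_i\in\H_k$ with $|\ell_i(x_j)|=\delta_{ij}$. They form a basis, so
\begin{equation}\label{lagrange}
|f(y)|\le\sum_i|f(x_i)|\,|\ell_i(y)|,\qquad f\in\H_k,\ y\in X.
\end{equation}
Put $w_i=|\ell_i|^{2\beta}$. The function $\log w_i$ is admissible, and $w_i(y)$ is the factor by which the density \eqref{gibbs} is multiplied when $x_i$ is moved to $y$. Hence, for every $y\in X$ and every measurable function $f\ge0$,
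\begin{equation}\label{swap}
\E\sum_if(x_i)\,w_i(y)=\rho(y)\int f\,dV .
\end{equation}

\begin{lemma}\label{lem:logconcave}
Suppose that $\beta\le1$. For every bounded measurable function $f$,
\begin{equation}\label{var}
\operatorname{Var}\sum_if(x_i)\le\int f^2\rho\,dV .
\end{equation}
The correlation functions of $\Xi$ with respect to $dV$ satisfy
\begin{equation}\label{corr}
\rho_j(y_1,\dots,y_j)\le e^j\rho(y_1)\cdots\rho(y_j).
\end{equation}
\end{lemma}

\begin{proof}
We use \cite[Theorem 1.7]{ALOV}, see also \cite{BH}: a homogeneous multiaffine strongly log-concave polynomial remains so when all its coefficients are raised to a power in $(0,1]$. For vectors $v_j\in\C^N$, the polynomial
\[
\det\Big(\sum_jt_jv_jv_j^*\Big)=\sum_{|S|=N}|\det v_S|^2\prod_{j\in S}t_j
\]
is real stable or zero, hence strongly log-concave. So $\sum_S|\det v_S|^{2\beta}\prod_{j\in S}t_j$ is log-concave on the positive orthant. Approximating $dV$ by atomic measures, we see that $g\mapsto\log\E\prod_ig(x_i)$ is concave on positive continuous functions. It lies below its tangent at $g=1$, that is,
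\[
\E\prod_ig(x_i)\le\exp\int(g-1)\rho\,dV .
\]
This inequality extends to bounded measurable $g\ge0$. Taking $g=e^{tf}$ and expanding to second order in $t$ gives \eqref{var}. For distinct points $y_1,\dots,y_j$, take $g=1+\sum_l\mathbf 1_{B_l}/\E\,\Xi(B_l)$, where the balls $B_l$ shrink to $y_l$. The right side equals $e^j$, and the lower limit of the left side is at least $\rho_j(y_1,\dots,y_j)/\prod_l\rho(y_l)$. This gives \eqref{corr}.
\end{proof}

For a normalizing constant $M=M_k\ge1$, we define
\[
u_k=\log\frac{\rho}{MN\theta(a)},\qquad\text{so that}\qquad \rho\,dV=Mm\,e^{u_k}d\lambda_k .
\]
We will take $M=1$ except in the proof of Proposition~\ref{prop:upper}. We consider sequences such that
\begin{equation}\label{blow}
\sup_Xu_k\le C,\qquad u_k\to u\ \text{ in }L^1_{\rm loc}(Y),
\end{equation}
with $u$ quasi-psh and not identically $-\infty$. By \eqref{swap}, for $f\ge0$ we then have
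\begin{equation}\label{markov}
\E\sum_if(x_i)+\sup_{y\in X}\E\sum_if(x_i)w_i(y)\le CMm\int f\,d\lambda_k .
\end{equation}

\subsection{Convergence of the Lagrange sections}

Given a domain $D$, let $\Q$ be the law $\P$ conditioned on $x_1,x_2\in D$. Under \eqref{blow} we have $\E\,\Xi(D)\asymp Mm\to\infty$, so $\Xi(D)/\E\,\Xi(D)\to1$ in $L^2$ by \eqref{var}. The law of $\Xi$ under $\Q$ has a density proportional to $\Xi(D)(\Xi(D)-1)$ with respect to its law under $\P$. Hence these two laws are at total variation distance $o(1)$. Given $\Xi$, under $\Q$ the pair $(x_1,x_2)$ is uniform among the pairs of distinct particles in $D$. Thus a property of $(x_1,x_2)$ whose $\Q$-probability tends to one holds for all but a fraction $o(1)$ of these pairs, in $\P$-probability.

\begin{proposition}\label{prop:profile}
Assume \eqref{blow}. For every domain $D$, we have $\log w_1+u_k(x_1)\to u$ in $L^1_{\rm loc}(D)$, in $\Q$-probability.
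\end{proposition}

\begin{proof}
We work under $\Q$. For $i=1,2$ put
\[
U_i=\log w_i-\log\int_Dw_i\,d\lambda_k .
\]
The function $U_i$ depends only on the particles other than $x_i$, symmetrically, and $e^{U_i}\lambda_k|_D$ is the conditional law of $x_i$ given these particles. Let $\nu$ be the probability measure on $D$ proportional to $e^u\lambda$.

\emph{Step 1: independence and tightness.} By \eqref{var}, $\Xi|_D/\Xi(D)\to\nu$ weakly in probability. Given $x_2$ and the set $\{x_1,x_3,\dots,x_N\}$, the point $x_1$ is uniform among the elements of this set which lie in $D$. So for bounded continuous $f$ and bounded measurable $\Phi$,
\begin{equation}\label{indep}
\E_\Q\big[f(x_1)\Phi(U_2)\big]-\int f\,d\nu\ \E_\Q\big[\Phi(U_2)\big]\to0 .
\end{equation}
In particular, $\E_\Q\int_Ke^{U_1}d\lambda_k\to\nu(K)$ if $K\subset D$ is a smaller closed ball, or if $K=D=X$. By (P1), $U_1$ is locally uniformly bounded above in $D$. By (P2), its law is then tight in $L^1_{\rm loc}(D)$, and every limit in law satisfies $\int_De^{U_1}d\lambda=1$ almost surely. In an almost sure representation of such a limit, $e^{U_1}$ converges in $L^1(D)$. The same holds for $U_2$.

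\emph{Step 2: resampling.} Given all the particles, draw $y$ from $e^{U_1}\lambda_k|_D$. The configuration $(y,x_2,\dots,x_N)$ again has law $\Q$. We mark with a prime the objects attached to it. Up to constants of modulus one,
\begin{equation}\label{pivot}
\ell_1'=\frac{\ell_1}{|\ell_1(y)|},\qquad \ell_2'=\ell_2-\frac{\ell_2(y)}{\ell_1(y)}\,\ell_1 .
\end{equation}
Put $G=U_2-U_1$, $G'=U_2'-U_1$ and $q=\ell_2/\ell_1$. Up to additive constants, $G=\beta\log|q|^2$ and $G'=\beta\log|q-q(y)|^2$. Where $|G-G(y)|\ge2\beta$, one of $|q|$ and $|q(y)|$ is at least $e$ times the other. Therefore, for some random constant $\kappa$,
\begin{equation}\label{kink}
\big|G'-\max(G,G(y))-\kappa\big|\le\beta\quad\text{a.e. on }\{|G-G(y)|\ge2\beta\}.
\end{equation}

Pass to a subsequence along which $(U_1,U_2,U_2',x_1,y)$ converges in law, and use the same letters for the limit. By Step 1, the limit has the following properties.
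\begin{enumerate}
\item[(a)] The law of $x_1$ given $U_1$, and the law of $y$ given $(U_1,U_2)$, are both $e^{U_1}\lambda$.
\item[(b)] The point $x_1$ is independent of $U_2$ and has law $\nu$. Likewise $y$ is independent of $U_2'$, since $(U_2',y)$ and $(U_2,x_1)$ have the same law.
\end{enumerate}
In an almost sure representation, the conditional density of $y$ converges in $L^1$ and $G$ converges in measure. So the value $G(y)$ converges in law, jointly with the other variables, to the value of the limit $G$ at the limit $y$. Hence \eqref{kink} gives:
\begin{enumerate}
\item[(c)] Almost surely, $G'-\max(G,G(y))$ is a.e.\ constant on $\{G\ne G(y)\}$.
\end{enumerate}

\emph{Step 3: in the limit, $U_1=U_2$.} Quasi-psh functions belong to $W^{1,1}_{\rm loc}$. They are therefore approximately differentiable almost everywhere, with approximate gradient equal to the weak gradient \cite[\S6.1]{EG}. By (a) and (b), almost surely $U_1$, $U_2$ and $U_2'$ are all approximately differentiable at $y$. So are $G$ and $G'$.

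Suppose that $\nabla G(y)\neq0$. Then $\{G\ne G(y)\}$ has density one at $y$. By (c), outside a set of density zero at $y$,
\[
G'(z)=\text{constant}+\max\big(\nabla G(y)\cdot(z-y),0\big)+o(|z-y|).
\]
This contradicts the approximate differentiability of $G'$ at $y$. Thus $\nabla G(y)=0$ almost surely. Given $G$, the density of $y$ is positive almost everywhere, so $\nabla G=0$ almost everywhere. As $D$ is connected, $G$ is constant. Both $e^{U_1}$ and $e^{U_2}$ have integral one, so $G=0$.

\emph{Step 4: conclusion.} By (b) and Step 3, $x_1$ is independent of $U_1$ in the limit. By (a), $e^{U_1}\lambda=\nu$. This identifies every subsequential limit. Hence, as $k\to\infty$, $U_1\to u-b$ in probability, where $b=\log\int_De^ud\lambda$. In particular $U_1-u_k+b\to0$ in measure, and the conditional density of $x_1$ converges in $L^1$, both in probability. It follows that $U_1(x_1)-u_k(x_1)+b\to0$ in probability. Since $w_1(x_1)=1$, we have $\log w_1=U_1-U_1(x_1)$, and the claim follows.
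\end{proof}

Combining this proposition with Hartogs' lemma (P3), we obtain the following.

\begin{corollary}\label{cor:regular}
Assume \eqref{blow}. Let $K$ be a compact subset of a domain $D$, let $v$ be continuous with $u\le v$ on $K$, and let $\delta'>0$. Then all but $o(Mm)$ of the particles $x_i\in D$, in probability, satisfy
\begin{equation}\label{regular}
\log w_i(y)\le v(y)-u_k(x_i)+\delta'/2\qquad\text{for all }y\in K .
\end{equation}
\end{corollary}

\subsection{Estimates for the density of states}

We compare $u$ with barriers of the form $v=\pm\eps\psi-\delta$. For $f\in\H_k$ put
\[
\|f\|_v^2=\int_X|f|^2e^{-v/\beta}d\mu,\qquad \Pi_v(y)=\sup_{\|f\|_v=1}|f(y)|^2e^{-v(y)/\beta}.
\]
Thus $\Pi_v=\sum_j|f_j|^2e^{-v/\beta}$ for any orthonormal basis $(f_j)$. The Hessian of $v/(k\beta)$ is at most $C\eps$. By Lemma~\ref{lem:bergman}, there is a constant $C_0$ such that for small $\eps$,
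\begin{equation}\label{bergman}
|\Pi_v/N-1|\le C_0\eps+o(1)\quad\text{uniformly on }X.
\end{equation}

\begin{proposition}[Sharp Wegner estimate]\label{prop:upper}
We have $\sup_X\rho/(N\theta)\to1$.
\end{proposition}

\begin{proof}
Let $M=\sup_X\rho/(N\theta)$, and let $a$ be a point where this supremum is attained. We have $M\ge1$, since $\rho$ and $N\theta$ have the same integral. Suppose that $M\ge e^{2\delta}$ along a subsequence, for some $\delta>0$.

Here $u_k(a)=0$ and $u_k\le\log(\theta/\theta(a))$. By (P2), we may assume \eqref{blow} with $u\le0$. Choose $\eps>0$ small, with $1+C_0\eps<e^{\delta/2}$, and set $v=\eps\psi-\delta$. After decreasing $\delta$ slightly, $\lambda\{u=v\}=0$. The set $\{u\ge v\}$ is compact. It has positive measure: by (P3), the supremum of $u$ is $0$ on $X$ if $\gamma<\infty$, and on every ball around the origin if $\gamma=\infty$. So there are $\delta'>0$ and a bounded open set $O\supset\{u\ge v\}$ such that
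\[
\lambda\{u>v+2\delta'\}>e^{-\delta/4}\lambda(O).
\]
Call \emph{candidates} the particles in $O\cap\{u_k>v+\delta'\}$. Since $v\ge-\delta$, their expected number is at least $Me^{-5\delta/4}m\lambda(O)$, which is at least $e^{3\delta/4}m\lambda(O)$. By \eqref{var}, their number is equivalent to its mean in probability.

We now discard some candidates. By \eqref{markov} and \eqref{tail},
\[
\E\sum_{x_i\in O}\int_Xw_i\,e^{-\eps\psi/2}d\lambda_k\le CMm .
\]
Discard those for which the integral exceeds a large constant $A$. With probability at least $1/2$, they form an arbitrarily small fraction of the candidates. By (P1), the others satisfy $w_i\le CAe^{\eps\psi/2}$ on $X$. If the domain $D\supset O$ is large enough, it follows that, for some $c>0$,
\begin{equation}\label{decay1}
\log w_i(y)\le v(y)-v(x_i)-c\,(1+\psi(y))
\end{equation}
for all $y\notin D$. On the compact set $\overline D\setminus O$ we have $u<v$. Apply Corollary~\ref{cor:regular} to this set, in a larger domain, and discard $o(Mm)$ further candidates. As $u_k(x_i)>v(x_i)+\delta'$, the remaining ones satisfy \eqref{decay1} on $\overline D\setminus O$ too, with a smaller $c$. So with positive probability there is a set $I$ of $\lceil e^{\delta/2}m\lambda(O)\rceil$ indices for which \eqref{decay1} holds on all of $X\setminus O$.

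Let $f$ be in the span of $(\ell_i)_{i\in I}$, with $\|f\|_v=1$. By \eqref{bergman}, $|f(x_i)|^2e^{-v(x_i)/\beta}\le CN$. By \eqref{lagrange}, \eqref{decay1} and \eqref{poly},
\[
\int_{X\setminus O}|f|^2e^{-v/\beta}d\mu\le CN|I|^2e^{-c/\beta}\int_Xe^{-c\psi}d\mu\le Cm^3e^{-c/\beta}=o(1).
\]
Summing over an orthonormal basis of this span, we get
\[
(1-o(1))\,|I|\le\int_O\Pi_v\,d\mu\le(1+C_0\eps+o(1))\,m\lambda(O).
\]
This contradicts the size of $I$.
\end{proof}

From now on $M=1$. Proposition~\ref{prop:upper} shows that $u_k\le C$ on $X$, and that every limit $u$ is nonpositive.

\begin{proposition}\label{prop:ae}
For every sequence of centers $a$, we have $u_k\to0$ in $L^1_{\rm loc}(Y)$.
\end{proposition}

\begin{proof}
If $\gamma<\infty$, this follows from (P2), since $u_k\le o(1)$ and $\int_Xe^{u_k}d\lambda_k=1$. Let $\gamma=\infty$.

\emph{Step 1: if \eqref{blow} holds, then $u=0$.} Suppose not. We can choose $\delta>0$ and a small $\eps>0$, with $1-C_0\eps>e^{-\delta}$, such that for $v=-\eps\psi-\delta$ the open set $\Omega=\{u<v\}$ is nonempty and $\lambda\{u=v\}=0$. The integral $\int_\Omega e^ud\lambda$ is finite and at most $e^{-\delta}\lambda(\Omega)$. Hence there are a compact set $K\subset\Omega$ and $\delta',\eta>0$ such that
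\begin{equation}\label{gap}
J+3\eta<(1-C_0\eps)\lambda(K),\qquad\text{where}\quad J=\int_{\{u\le v+2\delta'\}}e^u\,d\lambda .
\end{equation}
Take a large domain $D\supset K$. Let $S$ be the set of indices $i$ of one of the following three types:
\begin{enumerate}
\item[(i)] $x_i\in D$ and $u_k(x_i)\le v(x_i)+\delta'$;
\item[(ii)] $x_i\in D$ and \eqref{regular} fails;
\item[(iii)] $x_i\notin D$ and $\sup_Kw_i>e^{\eps\psi(x_i)/2}$.
\end{enumerate}
With probability tending to one, there are at most $(J+\eta)m$ indices of types (i) and (ii), by \eqref{var} and Corollary~\ref{cor:regular}. By (P1) and \eqref{markov}, the expected number of indices of type (iii) is at most
\[
C_K\,m\int_{X\setminus D}e^{-\eps\psi/2}d\lambda_k .
\]
This is less than $\eta m/4$ if $D$ is large. So $|S|\le(J+2\eta)m$ with probability at least $2/3$. If $D$ is large enough, there is $c>0$ such that all $i\notin S$ satisfy
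\[
\log w_i(y)\le v(y)-v(x_i)-c\,(1+\psi(x_i)),\qquad y\in K .
\]

Let $W\subset\H_k$ consist of the sections which vanish at $x_i$ for all $i\in S$. If $f\in W$ and $\|f\|_v=1$, then \eqref{lagrange} and \eqref{bergman} give
\[
\sup_K|f|e^{-v/2\beta}\le C\sqrt N\,e^{-c/2\beta}\sum_ie^{-c\psi(x_i)/2}.
\]
By \eqref{markov}, the last sum is at most $Cm$ with probability at least $2/3$. By \eqref{poly}, the contribution of an orthonormal basis of $W$ to $\Pi_v$ is then $o(N)$ on $K$. Since $W$ has codimension $|S|$, with positive probability we have
\[
(1-C_0\eps-o(1))\,m\lambda(K)\le\int_K\Pi_v\,d\mu\le|S|+o(m)\le(J+2\eta+o(1))\,m .
\]
This contradicts \eqref{gap}.

\emph{Step 2: $u_k$ cannot tend to $-\infty$.} The function
\[
F_k(x)=\frac{\E\,\Xi(B(x,r))}{N\mu(B(x,r))}
\]
is continuous on $X$, and $\int F_k\,d\mu\to1$ by Fubini's theorem. Suppose that $\inf F_k\le1-c$ along a subsequence, with $0<c<1$. Since $X$ is connected, there are centers $a$ with $F_k(a)=1-c$. For these centers, (P2) shows that \eqref{blow} holds along a further subsequence. Step 1 gives $u=0$, so $F_k(a)\to1$, a contradiction.

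Thus $\liminf_k\inf_XF_k\ge1$. For arbitrary centers, no subsequence of $u_k$ can then tend to $-\infty$ locally uniformly. We conclude by (P2) and Step 1.
\end{proof}

\subsection{Lower bound at a given point}

Convergence in $L^1$ does not exclude narrow wells in the graph of $u_k$. It remains to prove that $\liminf u_k(a)\ge0$. By \eqref{swap}, this amounts to bounding $w_i(a)$ from below for most particles near $a$. Note that $w_i(a)>0$ almost surely. We first show that these numbers are nearly equal.

\begin{lemma}\label{lem:flat}
For every domain $D$, we have $\log w_1(a)-\log w_2(a)\to0$ in $\Q$-probability.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and let $\mathcal E=\{w_2(a)<e^{-3\delta}w_1(a)\}$. Resample $x_1$ as in \eqref{pivot}, and let $\mathcal E'$ be the same event for the new configuration. By Propositions~\ref{prop:profile} and \ref{prop:ae}, the functions $\log w_1$ and $\log w_2$ tend to $0$ in measure on $D$, and the conditional density of $y$ tends to a constant in $L^1$, all in probability. So with probability tending to one, $|\log w_1(y)|\le\delta$ and $|\log w_2(y)|\le\delta$.

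If $\mathcal E$ also holds, then the second term of $\ell_2'(a)$ in \eqref{pivot} is larger than the first by a factor at least $e^{\delta/2\beta}\ge2$. Hence
\[
w_2'(a)\ge2^{-2\beta}w_2(y)\,w_1'(a)>e^{-3\delta}w_1'(a),
\]
and $\mathcal E'$ fails. The two events are conditionally independent given $x_2,\dots,x_N$, with the same conditional probability. Therefore
\[
\Q(\mathcal E)^2\le\E_\Q\big[\Q(\mathcal E\mid x_2,\dots,x_N)^2\big]=\Q(\mathcal E\cap\mathcal E')\to0 .
\]
We conclude by symmetry between $x_1$ and $x_2$.
\end{proof}

The next two lemmas show that the value of a section at $a$ is not determined by its values at a small set of particles. This must hold for all such sets simultaneously, and it relies on the randomness of the configuration.

\begin{lemma}\label{lem:kill}
Let $B=B(a,t)$ with $t\ge r$, and put $m_B=Nt^{2n}$. With probability at least $1-C/m_B$, the following holds for every set $S$ of at most $m_B$ particles in $B$. Writing $\kappa=(|S|\,m_B)^{1/2n}$, there are $d\le C\kappa$ and $q\in\H_d$ such that
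\[
|q(a)|=1,\qquad q|_S=0,\qquad\sup_B\log|q|\le C\kappa .
\]
\end{lemma}

\begin{proof}
Fix $d_0$ such that $L^{d_0}$ is globally generated, and $\sigma\in\H_{d_0}$ with $|\sigma(a)|=1$ and $|\sigma|\le C$. Let $s\le2m_B$ be a power of two. Choose a multiple $d_s\asymp s^{1/n}$ of $d_0$ with $\dim\H_{d_s}\ge s+2$, and put
\[
p=\frac{s}{4m_B}\le\frac12,\qquad T_s=A\,d_s\log\frac1p,
\]
where $A$ is a large constant. Equip $E_s=\{g\in\H_{d_s}:g(a)=0\}$ with the norm given by $\|g\|^2=\mu(B)^{-1}\int_B|g|^2d\mu$. Let $e_x\in E_s^*$ be the evaluation at $x$, in a unit frame. For a finite set $F\subset B$, define
\[
\Gamma_s(F)=\big\{x\in B:\ \dist\big(e_x,\operatorname{span}(e_y)_{y\in F}\big)\le e^{-T_s}\big\}.
\]
If $|F|\le s$, then some $g\in E_s$ of norm one vanishes on $F$. It satisfies $|g|\le e^{-T_s}$ on $\Gamma_s(F)$ and $\sup_B|g|\ge1$. Lemma~\ref{lem:doubling} gives $\mu(\Gamma_s(F))\le Cp^{\alpha A}\mu(B)$.

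Consider the event that there are a set $F$ of at most $s$ particles in $B$, and $s'=\lceil s/2\rceil$ further particles in $\Gamma_s(F)$. By \eqref{corr} and Proposition~\ref{prop:upper}, we have $\rho_j\le(CN)^j$. So this event has probability at most
\[
\sum_{j\le s}\frac{(Cm_B)^j}{j!}\cdot\frac{(Cm_Bp^{\alpha A})^{s'}}{s'!}\le(C/p)^s\,(Cp^{\alpha A-1})^{s'}\le p^s ,
\]
if $A$ is large enough. The sum of these bounds over $s$ is at most $C/m_B$. Assume that none of these events occurs.

Let $S$ be a set of at most $s$ particles in $B$. Choose $F\subset S$ which maximizes
\[
e^{2T_s|F|}\det\big(\langle e_x,e_y\rangle\big)_{x,y\in F},
\]
the empty determinant being $1$. Adding a point to $F$ does not increase this quantity, so $S\setminus F\subset\Gamma_s(F)$. Hence $|S\setminus F|<s'$, and in particular $|S\setminus F|\le s/2$. Removing a point does not increase it either. So for each $x\in F$ there is $g_x\in E_s$ with
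\[
|g_x(x)|=1,\qquad g_x|_{F\setminus\{x\}}=0,\qquad\|g_x\|\le e^{T_s}.
\]
The section
\[
q_s=\sigma^{d_s/d_0}-\sum_{x\in F}\frac{\sigma^{d_s/d_0}(x)}{g_x(x)}\,g_x
\]
vanishes on $F$ and has $|q_s(a)|=1$. By Lemma~\ref{lem:doubling}, $\sup_B\log|q_s|\le CT_s$.

For $S=\emptyset$ take $q=1$. Otherwise, start with the least power of two $s\ge|S|$, repeat the construction for $S\setminus F$ with $s/2$, and continue until no point is left. Let $q$ be the product of the sections obtained. Both $d_s$ and $T_s$ are at most $C(s\,m_B)^{1/2n}$, so their sums over $s\le 2|S|$ are at most $C\kappa$.
\end{proof}

\begin{lemma}\label{lem:peak}
There is $\eps>0$ with the following property. For every $\delta>0$ there is $\eta>0$ such that, with probability tending to one, for every set $S$ of particles with $\sum_{x\in S}e^{\eps\psi(x)/2}\le\eta m$ there is $f\in\H_k$ satisfying
\[
|f(a)|=1,\qquad f|_S=0,\qquad|f|^{2\beta}\le e^{\delta-2\eps\psi}\ \text{ on }X .
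\]
\end{lemma}

\begin{proof}
Fix a small $\eps_1>0$ and apply Lemma~\ref{lem:bergman} at a level $k'\in[k/2,k]$, with $\chi=-\eps_1r^2\psi$. The Bergman function is within a factor $2$ of $\dim\H_{k'}$. Its extremal section at $a$, suitably normalized, is therefore a section $g\in\H_{k'}$ with
\begin{equation}\label{peak}
|g(a)|=1,\qquad|g|^2\le4e^{k'\chi}\le4e^{-\eps_1h\psi/2}.
\end{equation}
Set $\eps=\eps_1/8$.

With probability at least $1-C/m$, the conclusion of Lemma~\ref{lem:kill} holds for all the balls $B_j=B(a,2^jr)$, $j\ge0$. Let $S_j$ be the part of $S$ in $B_j\setminus B_{j-1}$, with $B_{-1}=\emptyset$. The assumption on $S$ gives $|S_j|\le C\eta m\,e^{-c2^j}$. For small $\eta$, Lemma~\ref{lem:kill} applies to each $S_j$, with parameters $\kappa_j$ such that
\[
\sum_j\kappa_j\le C\eta^{1/2n}h\sum_j2^je^{-c2^j}\le C\eta^{1/2n}h .
\]
Let $q$ be the product of the resulting sections. It vanishes on $S$, has $|q(a)|=1$, and has degree $d\le C\eta^{1/2n}h\le k/2$. By the first bound of Lemma~\ref{lem:doubling},
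\[
\log|q|\le C\eta^{1/2n}h\,(1+\psi)\quad\text{on }X .
\]
Take $f=qg$, with $g$ as in \eqref{peak} and $k'=k-d$. Recall that $\beta h=1$ if $\gamma=\infty$, while $\psi=0$ and $\beta h\le C$ otherwise. In both cases $f$ satisfies the required bound when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $a=a_k$ be arbitrary and fix $\delta\in(0,1)$. Take $\eps$ and $\eta$ from Lemma~\ref{lem:peak}, and let
\[
S=\big\{x_i:\ w_i(a)\ge e^{-2\delta+\eps\psi(x_i)}\big\}.
\]
If a section $f$ as in that lemma exists for $S$, then \eqref{lagrange} gives
\[
1=|f(a)|\le\sum_{x_i\notin S}|f(x_i)|\,|\ell_i(a)|\le e^{-\delta/2\beta}\sum_ie^{-\eps\psi(x_i)/2}.
\]
The expectation of the right side tends to $0$, by \eqref{markov} and \eqref{poly}. Consequently $\sum_{x\in S}e^{\eps\psi(x)/2}>\eta m$ with probability tending to one. On the other hand, by \eqref{markov} and \eqref{tail}, for a large domain $D$ we have
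\[
\E\sum_{x\in S\setminus D}e^{\eps\psi(x)/2}\le e^{2\delta}\,\E\sum_{x_i\notin D}w_i(a)\,e^{-\eps\psi(x_i)/2}\le\frac{\delta\eta m}2 .
\]
So there is $\eta'>0$ such that, with probability at least $1-\delta-o(1)$, at least $\eta'm$ particles in $D$ satisfy $w_i(a)\ge e^{-2\delta}$.

By Lemma~\ref{lem:flat}, the number of pairs in $D$ with $|\log w_i(a)-\log w_j(a)|>\delta$ is $o(m^2)$ in probability. A particle with $w_j(a)<e^{-3\delta}$ forms such a pair with each of the $\eta'm$ particles above. Hence, with probability at least $1-\delta-o(1)$, all but $o(m)$ of the particles in $D$ satisfy $w_j(a)\ge e^{-3\delta}$. Also $\Xi(D)/m\to\lambda(D)$ in probability. By \eqref{swap},
\[
m\,e^{u_k(a)}\lambda_k(D)=\E\sum_{x_j\in D}w_j(a)\ge(1-\delta-o(1))\,e^{-3\delta}\,m\lambda(D).
\]
Letting $\delta\to0$, we obtain $\liminf\rho(a)/(N\theta(a))\ge1$. Choose for $a$ a point where $\rho/\theta$ is minimal. Together with Proposition~\ref{prop:upper}, this proves the theorem.
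\end{proof}

\section{Proof of the Poisson approximation}

\subsection{Convergence of the Palm measures}

We keep the notation of Section~\ref{sec:scaling}. Let $\P^y$ be the reduced Palm measure at $y$, that is, the law of $\sum_{i\ge2}\delta_{x_i}$ given $x_1=y$. We write $\P^y|_A$ and $\P|_A$ for the laws of the configurations restricted to $A$. We show that these laws are close, which is a classical criterion for Poisson approximation; see \cite{BB}.

\begin{lemma}\label{lem:palm}
We have $\TV(\P^x|_A,\P|_A)\to0$, uniformly over $x\in X$ and Borel sets $A$ with $N\mu(A)\le\Lambda$.
\end{lemma}

\begin{proof}
Let $B$ be the coordinate ball centered at $x$ of radius $t=rm^{-1/4n}$. Then $k\beta t^2\to0$. By Theorem~\ref{thm:density}, $\E\,\Xi(B)\asymp\sqrt m\to\infty$, and $\rho=(1+o(1))\rho(x)$ uniformly on $B$. We have
\[
\frac{d\P^y}{d\P^x}=\frac{\rho(x)}{\rho(y)}\,w(y),\qquad w(y)=\frac{|\det(y,x_2,\dots,x_N)|^{2\beta}}{|\det(x,x_2,\dots,x_N)|^{2\beta}} .
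\]
The function $\log w$ is admissible and vanishes at $x$, so its Lebesgue average over $B$ is at least $-Ck\beta t^2$. Hence the relative entropy
\[
\E^x\log\frac{d\P^x}{d\P^y}=\log\frac{\rho(y)}{\rho(x)}-\E^x\log w(y)
\]
has average $o(1)$ over $y\in B$. By Pinsker's inequality, so does $\TV(\P^x,\P^y)$.

Let $\P^B$ be the law of $\sum_{i\ge2}\delta_{x_i}$ given $x_1\in B$. It is a mixture of the measures $\P^y$, $y\in B$, with asymptotically uniform weights. Thus $\TV(\P^x,\P^B)\to0$. If $\Phi$ takes values in $[0,1]$ and depends only on the configuration in $A$, then
\[
\E^B\Phi=\frac1{\E\,\Xi(B)}\,\E\sum_{x_i\in B}\Phi(\Xi-\delta_{x_i}).
\]
Deleting a particle outside $A$ does not change $\Phi$. Therefore
\[
|\E^B\Phi-\E\Phi|\le\frac{\E\,\Xi(A)+\E\,|\Xi(B)-\E\,\Xi(B)|}{\E\,\Xi(B)},
\]
which tends to $0$ by \eqref{var}. All the estimates are uniform in $x$, $A$ and $\Phi$.
\end{proof}

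\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $\epsilon_k\to0$ be the supremum in Lemma~\ref{lem:palm}, and put $b=\int_A\rho\,dV$. For large $k$ we have $b\le2\Lambda$. Let $J_j$ be the Janossy densities of $\P|_A$. Thus $J_j/j!$ is the density on $A^j$ of the event that $A$ contains exactly $j$ particles, listed in random order. Define $J_j^y$ in the same way for $\P^y|_A$. Then $J_{j+1}(y,\cdot)=\rho(y)J^y_j$, so
\[
\Delta_j:=\frac1{j!}\int_{A^{j+1}}|J_{j+1}-\rho\otimes J_j|\qquad\text{satisfies}\qquad\sum_{j\ge0}\Delta_j\le2b\,\epsilon_k .
\]
Put $e_j=\frac1{j!}\int_{A^j}|J_j-J_0\,\rho^{\otimes j}|$. Then $e_0=0$ and $e_{j+1}\le(be_j+\Delta_j)/(j+1)$. Iterating, we find
\[
\sum_je_j\le e^b\sum_j\Delta_j\le2be^b\epsilon_k .
\]
The functions $J_0\,\rho^{\otimes j}$ are the Janossy densities of $\mathrm{Poi}(\rho\,dV|_A)$ multiplied by the constant $J_0e^b$. Comparing total masses gives $|1-J_0e^b|\le\sum_je_j$. Hence
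\[
\TV\big(\Xi|_A,\mathrm{Poi}(\rho\,dV|_A)\big)\le2be^b\epsilon_k .
\]
Finally, the distance between $\mathrm{Poi}(\rho\,dV|_A)$ and $\mathrm{Poi}(N\mu|_A)$ is at most $\int_A|\rho-N\theta|\,dV$. By Theorem~\ref{thm:density}, this tends to $0$ uniformly in $A$.
\end{proof}

\subsection{Absence of a Poisson limit at bounded temperature}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Suppose that $\beta\ge\beta_0>0$. We use the coordinates $\zeta=N^{1/2n}z$, and write $B_t=\{|\zeta|<t\}$. Since $N^{1/n}\asymp k$, the bundle $L^k$ has a holomorphic frame on $B_3$ whose norm is bounded above and below, uniformly in $k$.

Condition on $x_2,\dots,x_N$, with $x_2\in B_1$. Up to factors $C^{\pm(1+\beta)}$, the density of $x_1$ on $B_3$ is then proportional to $|f|^{2\beta}$, where $f$ is holomorphic and $f(x_2)=0$. Let $\eps<1$. By the Schwarz lemma and the submean inequality,
\[
|f(\zeta)|^{2\beta}\le C\eps^{2\beta}\int_{B_3}|f|^{2\beta}\qquad\text{for }|\zeta-\zeta(x_2)|<\eps .
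\]
So the conditional probability that $x_1$ lies within distance $\eps$ of $x_2$ is at most $C\eps^{2n}(C\eps)^{2\beta}$ times the conditional probability that $x_1\in B_3$.

Let $\mathcal E_\eps$ be the event that $B_3$ contains exactly two particles, at distance less than $\eps$, at least one of them in $B_1$. Integrate the last bound over $x_2\in B_1$ and $x_3,\dots,x_N\notin B_3$, and sum over the choices of labels. For small $\eps$ this gives
\[
\P(\mathcal E_\eps)\le C\eps^{2n}(C\eps)^{2\beta_0}\,\P(\Xi^a(B_3)=2)\le C\eps^{2n+2\beta_0}.
\]
For a homogeneous Poisson process of positive intensity, $\mathcal E_\eps$ is a continuity set of probability at least $c\eps^{2n}$. The two bounds are incompatible when $\eps$ is small.
\end{proof}

\appendix
\section{Appendix}

\subsection{Plurisubharmonic functions}\label{app:psh}

On a ball of radius $O(r)$, an admissible function becomes psh after adding a local potential of $k\beta\omega$, and this potential can be chosen uniformly bounded. The following facts are therefore classical; see \cite[\S3.2]{Ho} and \cite{GZ}.
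\begin{enumerate}
\item[(P1)] If $U$ is admissible, then $e^{U(y)}\le C\int_{B(y,r)}e^Ud\lambda_k$. The same holds on balls of radius $\eps r$, with a constant depending on $\eps$.
\item[(P2)] Let $U_k$ be admissible and locally uniformly bounded above on a domain, or on $Y$. Either $U_k\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a quasi-psh function $U$. In the second case $e^{U_k}\to e^U$ in $L^1_{\rm loc}$ along this subsequence.
\item[(P3)] (Hartogs' lemma.) If admissible functions $U_k$ converge in $L^1_{\rm loc}$ to a quasi-psh function $U$, then $\limsup_k\sup_K(U_k-v)\le\sup_K(U-v)$ for every compact set $K$ and every continuous function $v$.
\end{enumerate}
We also use the uniform Skoda estimate \cite{GZ}: for a family of psh functions which is relatively compact in $L^1_{\rm loc}$, and a compact set $K$, there is $\alpha>0$ such that $\int_Ke^{-\alpha\varphi}$ is bounded over the family.

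\begin{lemma}\label{lem:doubling}
There are $C,\alpha>0$ such that for all $d\ge1$, all $q\in\H_d\setminus\{0\}$, all balls $B=B(a,t)$, and all $t'\ge t$ and $T\ge0$,
\[
\sup_{B(a,t')}|q|\le(Ct'/t)^{Cd}\sup_B|q|,\qquad
\mu\Big\{x\in B:|q(x)|\le e^{-T}\sup_B|q|\Big\}\le Ce^{-\alpha T/d}\mu(B).
\]
In particular, $\sup_B|q|^2\le e^{Cd}\mu(B)^{-1}\int_B|q|^2d\mu$.
\end{lemma}

\begin{proof}
The function $\varphi=d^{-1}\log|q|^2$ is $\omega$-psh, and we may assume that $\sup_X\varphi=0$. Such functions form a compact set in $L^1(X)$. So the supremum of $\varphi$ on any ball of fixed radius is at least $-C$. Together with Skoda's estimate, this proves both bounds when $t$ is bounded below.

For small $t$, add to $\varphi$ a bounded local potential of $\omega$, in a chart centered at $a$. This gives a psh function $\tilde\varphi$. The function $S(t)=\sup_{|z|\le t}\tilde\varphi$ is convex in $\log t$, and its increment between two fixed radii is bounded. Its slope with respect to $\log t$ is therefore bounded for all smaller radii, which proves the first bound. It also follows that the functions $z\mapsto\tilde\varphi(tz)-S(t)$ are uniformly bounded above on any fixed ball, and have supremum $0$ on the unit ball. They form a relatively compact family, and Skoda's estimate gives the second bound. For the last claim, take $T=C'd$ with $C'$ large.
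\end{proof}

\subsection{The Bergman function}

The next lemma is a version of Tian's peak section estimate \cite{Ti}. We include the proof because we need uniformity in weights which are only bounded in $C^2$.

\begin{lemma}\label{lem:bergman}
There are $C,\eps_0>0$ such that, if $\chi\in C^\infty(X)$ satisfies $|\nabla^2\chi|\le\eps\le\eps_0$, then
\[
\Pi(y)=\sup_{f\in\H_k\setminus\{0\}}\frac{|f(y)|^2e^{-k\chi(y)}}{\int_X|f|^2e^{-k\chi}d\mu}
\qquad\text{satisfies}\qquad|\Pi(y)/N-1|\le C\eps+o(1).
\]
The term $o(1)$ is uniform in $y$ and $\chi$ as $k\to\infty$.
\end{lemma}

\begin{proof}
Since $X$ is compact, $|\nabla\chi|\le C\eps$. Choose coordinates at $y$ in which $\omega(y)$ is standard. In a suitable holomorphic frame of $L$, the weight of the metric $|\cdot|^2e^{-\chi}$ is
\[
\pi|z|^2+O(\eps|z|^2+|z|^3).
\]
On the ball $|z|\le k^{-2/5}$ we have $k|z|^3\to0$ and $d\mu=(1+o(1))(n!/\mathcal V)\,dz$. The submean inequality on this ball, against the radial weight $e^{-k(\pi+C\eps)|z|^2}$, gives $\Pi(y)\le(1+C\eps+o(1))N$.

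For the lower bound, multiply the $k$-th power of the frame by a cutoff supported in this ball and equal to one on the ball of half the radius. This smooth section has norm one at $y$, and its squared $L^2$ norm is at most $(1+C\eps+o(1))/N$. Its $\bar\partial$ has $L^2$ norm $O(e^{-ck^{1/5}})$. The curvature of the weighted metric on $L$ is at least $\omega/2$. By H\"ormander's $L^2$ estimate, the section can be made holomorphic by a correction whose $L^2$ norm is also $O(e^{-ck^{1/5}})$. The correction is holomorphic on the smaller ball, so its value at $y$ is $o(1)$ by the submean inequality. Hence $\Pi(y)\ge(1-C\eps-o(1))N$.
\end{proof}

\end{document}
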